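\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Borel}{\mathscr{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\leb}{\mathrm{leb}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}

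\title{Independence of infinite linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle Linnik's problem of extending the Darmois--Skitovich theorem to infinitely many summands. If $X_1,X_2,\dots$ are independent random variables and the series $\sum a_jX_j$ and $\sum b_jX_j$ converge to independent limits, then $X_j$ is Gaussian whenever $a_jb_j\neq0$. The theorems of Ramachandran and Ibragimov require bounds on the ratios of the coefficients; we assume nothing about the coefficients or the distributions. As consequences, we characterise the independence of integrals with respect to an arbitrary independently scattered random measure, and we identify infinitely many independent components without moment conditions. For random vectors with invertible matrix coefficients the answer is the opposite one: in every dimension larger than one, we construct independent infinite linear forms none of whose summands is Gaussian.
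\end{abstract}

\section{Introduction}

Two linear forms in finitely many independent random variables can only be independent if every variable which occurs in both of them is Gaussian. This theorem of Darmois \cite{Darmois} and Skitovich \cite{Skitovich} is one of the basic characterisations of the normal distribution, and it is the foundation of independent component analysis; see Comon \cite{Comon}. Ghurye and Olkin \cite{GhuryeOlkin} proved the same statement for random vectors and invertible matrix coefficients.

Linnik posed the problem of extending the theorem to infinite forms $\sum a_jX_j$ and $\sum b_jX_j$; the history is recounted by Feldman in \cite{Feldman}. After a first result by Mamai \cite{Mamai}, Ramachandran \cite{Ramachandran} obtained the extension when both sequences $(a_j/b_j)$ and $(b_j/a_j)$ are bounded; see also Kagan, Linnik and Rao \cite[Chapter 3]{KLR}. Ibragimov \cite{Ibragimov1} showed that boundedness of one of the two sequences is enough, and to our knowledge this is the strongest result available. For random vectors, Zinger \cite{Zinger} and Ibragimov \cite{Ibragimov2} work under boundedness conditions on the quotients of the matrices, and a version for groups has recently been given in \cite{Feldman}. Conditions of this kind are restrictive. They typically fail for two shifts of a rapidly decaying two-sided filter, or for the Fourier coefficients of two functions.

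In this work we determine whether such conditions are needed. For real random variables they are not: convergence of the two series is the only hypothesis. For random vectors of dimension at least two they cannot be dropped, even if all summands have exponential moments and non-singular covariances. Thus, the unrestricted theorem holds exactly in dimension one.

Our starting point is the work \cite{GR} by Griffiths and Riedle. They recognise independent scattering of a cylindrical L\'evy process from the additive form of its symbol. In their last example they use this point of view to show that an orthogonal series of independent pure-jump L\'evy processes is not independently scattered: independence confines the joint L\'evy measure of two linear forms to the coordinate axes, whereas each summand places mass on the line spanned by its pair of coefficients. Since L\'evy measures are positive, the summands cannot cancel, and so the position of these lines is irrelevant. This is the insensitivity to the coefficients which Linnik's problem calls for, but it depends on infinite divisibility.

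We carry the argument over to arbitrary summands. Near the origin, the logarithm of the characteristic function of each symmetrised summand is represented by a signed L\'evy measure, which is the law of the summand up to an error of second order. We test these measures against functions vanishing on the axes, and control the error uniformly in the direction of the line. This yields finite mixed moments and exact identities between cumulants, although the two forms need not have any moments. A second idea finishes the proof. We introduce a third form, whose coefficients are the geometric means $\abs{a_jb_j}^{1/2}$. Its cumulants of order $4n$ vanish, and the ratios $a_j/b_j$ enter the identities of order $4n+2$ only as weights which are at least one. Large weights turn out to be harmless.

The theorem allows for an additional infinitely divisible summand. For this reason it applies to all independently scattered random measures, including those with fixed atoms of arbitrary law, and to limits of finite forms of growing length. It also removes the second moment assumption from the theorem of Cheng \cite{Cheng92} on the uniqueness of invertible moving average representations.

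Section \ref{se.forms} contains the main theorem and its proof. We apply it to random measures in Section \ref{se.measures}, and to independent components and linear processes in Section \ref{se.components}. The counter-example for random vectors is constructed in Section \ref{se.vectors}.

\medskip
{\bf Notation:} constants count as Gaussian random variables. We write $\phi_\xi$ for the characteristic function and $\kappa_k(\xi)$ for the $k$-th cumulant of $\xi$. The symmetrisation of a random variable $\xi$ on $(\Omega,\mathcal A,P)$ is $\wt\xi(\omega,\omega'):=\xi(\omega)-\xi(\omega')$, defined on the product space. Convergence in probability in $L^0(\Omega,P)$ is metrised by $\norm{\xi}_0:=E[\abs{\xi}\wedge1]$. For a finite signed measure $\theta$ on $\R$, we denote by $\abs\theta$ its variation, by $\norm\theta$ its total variation norm and by $\hat\theta(u):=\int e^{iux}\,\theta(\dd x)$ its Fourier transform. Lebesgue measure is $\leb$, and $\N=\{1,2,\dots\}$.

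\section{Infinite linear forms}\label{se.forms}

Let $U=(U_1,U_2)$ be an infinitely divisible random vector in $\R^2$ with Gaussian covariance matrix $Q$ and L\'evy measure $\nu$. Let $X_1,X_2,\dots$ be real random variables such that $U,X_1,X_2,\dots$ are independent. We consider real numbers $a_j,b_j$ for which the series
\begin{align}\label{eq.forms}
L_1:=U_1+\sum_{j=1}^\infty a_jX_j,\qquad L_2:=U_2+\sum_{j=1}^\infty b_jX_j
\end{align}
converge almost surely. We put $J:=\{j\colon a_jb_j\neq0\}$ and denote the characteristic function of $(L_1,L_2)$ by $\phi$. The three-series theorem, applied to the symmetrised series, gives
\begin{align}\label{eq.three-series}
\sum_{j=1}^\infty E\big[\big((a_j^2+b_j^2)\wt X_j^2\big)\wedge1\big]<\infty.
\end{align}
Linnik's problem is the case $U=0$ of the following result.

\begin{theorem}\label{th.main}
For the linear forms \eqref{eq.forms} the following are equivalent:
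\begin{enumerate}
\item[{\rm (a)}] $L_1$ and $L_2$ are independent;
\item[{\rm (b)}] $\phi(s,t)=\phi(s,0)\phi(0,t)$ for all $(s,t)$ in a neighbourhood of the origin;
\item[{\rm (c)}] $X_j$ is Gaussian for each $j\in J$, the measure $\nu$ vanishes on $\{(x,y)\colon xy\neq0\}$, and $Q_{12}+\sum_{j\in J}a_jb_j\Var(X_j)=0$.
\end{enumerate}
\end{theorem}

We shall use three classical theorems; for the first two see \cite{Lukacs70}. By Cram\'er's theorem, if a sum of two independent random variables is Gaussian, then so are both summands. By Marcinkiewicz's theorem, a characteristic function of the form $e^{p}$ for a polynomial $p$ is Gaussian. By Pringsheim's theorem, a power series with non-negative coefficients and radius of convergence $R\in(0,\infty)$ has no analytic continuation to a neighbourhood of the point $R$.

The argument is divided into two lemmas. The first replaces the statement that the L\'evy measure is carried by the axes.

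\begin{lemma}\label{le.moments}
Assume Condition {\rm (b)} of Theorem \ref{th.main}. Let $l,m\ge2$ be even integers and $k:=l+m$. Then
\begin{align}
&\sum_{j\in J}a_j^lb_j^m\,E[\wt X_j^k]+\int_{\R^2}x^ly^m\,\nu(\dd x,\dd y)<\infty,\label{eq.mixed-moments}\\
&\sum_{j\in J}a_j^lb_j^m\,\kappa_k(\wt X_j)+2\int_{\R^2}x^ly^m\,\nu(\dd x,\dd y)=0.\label{eq.mixed-cumulants}
\end{align}
\end{lemma}

\begin{proof}
In this proof, $c$ and $C$ are positive constants depending only on $l$ and $m$. By moving a factor from $(a_j,b_j)$ to $X_j$ we can assume that $\abs{a_j}\vee\abs{b_j}=1$ for all $j\in J$. The numbers $\epsilon_j:=E[\wt X_j^2\wedge1]$, $j\in J$, are then summable by \eqref{eq.three-series}. Neither the hypothesis nor the claim changes if $U$ and all $X_j$ are multiplied by the same positive number. By dominated convergence we can therefore also assume that $\sum_{j\in J}\epsilon_j\le\epsilon$, where $\epsilon>0$ will be chosen depending only on $l$ and $m$.

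Let $\phi_j:=\abs{\phi_{X_j}}^2$ be the characteristic function of $\wt X_j$. On a closed square around the origin on which (b) holds and $\phi$ has no zeros, we have
\begin{align}\label{eq.symbol}
\begin{split}
&\sum_{j=1}^\infty\log\phi_j(a_js+b_jt)+2\int_{\R^2}\big(\cos(sx+ty)-1\big)\,\nu(\dd x,\dd y)\\
&\qquad=\log\abs{\phi(s,0)}^2+\log\abs{\phi(0,t)}^2+Q_{11}s^2+2Q_{12}st+Q_{22}t^2.
\end{split}
\end{align}

\emph{Step 1: a signed L\'evy measure for each summand.}
Fix $j\in J$ and let $\rho_j$ be the restriction of the law of $\wt X_j$ to $\{\abs x>1\}$. Then $\phi_j-1=\hat\rho_j+f_j$, where
\[
f_j(u):=E\big[(\cos(u\wt X_j)-1)\mathbf 1_{\{\abs{\wt X_j}\le1\}}\big]-P(\abs{\wt X_j}>1).
\]
The function $f_j$ and all its derivatives are bounded in modulus by $(1+u^2)\epsilon_j$. Fix an even function $\chi\in C_c^\infty(\R)$ which equals $1$ on $[-1,1]$. Fourier inversion and integration by parts show that $\chi f_j=\hat\tau_j$ for a signed measure $\tau_j$ with a density bounded in modulus by $C\epsilon_j(1+\abs x)^{-k-2}$. Thus $\theta_j:=\rho_j+\tau_j$ satisfies $\norm{\theta_j}\le C\epsilon_j$, and $\phi_j=1+\hat\theta_j$ on $[-1,1]$. For small $\epsilon$ we have $\norm{\theta_j}\le\frac12$, and the logarithmic series gives
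\begin{align}\label{eq.quasi}
\log\phi_j=\phi_j-1+\hat\eta_j\quad\text{on }[-1,1],\qquad\text{where }\eta_j:=\sum_{n=2}^\infty\frac{(-1)^{n-1}}{n}\theta_j^{*n}.
\end{align}
For $h>0$ define the bounded function
\[
g_{j,h}(x):=\big(\abs{a_jx}\wedge h^{-1}\big)^l\big(\abs{b_jx}\wedge h^{-1}\big)^m.
\]
It increases with $\abs x$ and satisfies $g_{j,h}(nx)\le n^kg_{j,h}(x)$ for $n\in\N$. Consequently, $g_{j,h}(x_1+\dots+x_n)\le n^k\sum_ig_{j,h}(x_i)$, which implies
\[
\int g_{j,h}\,\dd\abs{\theta_j^{*n}}\le n^{k+1}\norm{\theta_j}^{n-1}\int g_{j,h}\,\dd\abs{\theta_j}.
\]
As $g_{j,h}(x)\le\abs x^k$, the last integral is at most $E[g_{j,h}(\wt X_j)]+C\epsilon_j$. Summing over $n\ge2$ we arrive at
\begin{align}\label{eq.error}
\int g_{j,h}\,\dd\abs{\eta_j}\le C\epsilon_j\big(E[g_{j,h}(\wt X_j)]+\epsilon_j\big).
\end{align}
The constant depends neither on $h$ nor on the ratio $a_j/b_j$.

\emph{Step 2: testing away from the axes.}
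The signed measure $\sigma:=6\delta_0-3\,\leb|_{[-1,1]}$ has the Fourier transform $\hat\sigma(x)=6(1-x^{-1}\sin x)$. This function is comparable to $x^2\wedge1$ and equals $x^2+O(x^4)$ near zero. Put $\sigma_l:=\sigma^{*(l/2)}$ and $\sigma_m:=\sigma^{*(m/2)}$, and define
\[
\Lambda_hF:=h^{-k}\iint F(hs,ht)\,\sigma_l(\dd s)\,\sigma_m(\dd t)
\]
for continuous functions $F$ near the origin of $\R^2$ and small $h>0$. The measures $\sigma_l$ and $\sigma_m$ are symmetric and have total mass zero. Hence $\Lambda_h$ annihilates the function $st$ and every function of only one variable. It maps $(s,t)\mapsto e^{i(sx+ty)}$ to
\[
G_h(x,y):=h^{-k}\hat\sigma(hx)^{l/2}\hat\sigma(hy)^{m/2}.
\]
We have $0\le G_h(x,y)\le Cx^ly^m$ and $G_h(x,y)\to x^ly^m$ as $h\to0$, and moreover
\begin{align}\label{eq.comparable}
c\,g_{j,h}(x)\le G_h(a_jx,b_jx)\le C\,g_{j,h}(x).
\end{align}
Let $T_j(h)$ be the value of $\Lambda_h$ at $(s,t)\mapsto\log\phi_j(a_js+b_jt)$; it is zero for $j\notin J$. The summands and the integrand on the left side of \eqref{eq.symbol} are non-positive and the right side is bounded. Thus Fubini's theorem applies, and for all small $h$ we obtain
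\begin{align}\label{eq.tested}
\sum_{j\in J}T_j(h)+2\int G_h\,\dd\nu=0.
\end{align}
If $h\le2/k$ and $j\in J$, then $T_j(h)$ only involves values of $\phi_j$ on $[-1,1]$, and \eqref{eq.quasi} yields
\[
T_j(h)=E\big[G_h(a_j\wt X_j,b_j\wt X_j)\big]+\int G_h(a_jx,b_jx)\,\eta_j(\dd x).
\]
By \eqref{eq.error} and \eqref{eq.comparable}, we can choose $\epsilon$ so small that
\begin{align}\label{eq.two-sided}
\tfrac c2E[g_{j,h}(\wt X_j)]-C\epsilon_j^2\le T_j(h)\le C\big(E[g_{j,h}(\wt X_j)]+\epsilon_j^2\big).
\end{align}
The lower bound and \eqref{eq.tested} give
\[
\tfrac c2\sum_{j\in J}E[g_{j,h}(\wt X_j)]+2\int G_h\,\dd\nu\le C\epsilon^2,
\]
and \eqref{eq.mixed-moments} follows from Fatou's lemma as $h\to0$.

\emph{Step 3: passing to cumulants.}
For $j\in J$ we now know that $E[\wt X_j^k]<\infty$, so that $\log\phi_j(u)=\sum_{p=1}^k\kappa_p(\wt X_j)(iu)^p/p!+o(\abs u^k)$. The integral $\int(is)^p\,\sigma_l(\dd s)$ is $0$ for $p<l$ and $l!$ for $p=l$, and similarly for $\sigma_m$. The binomial theorem therefore shows that $T_j(h)\to a_j^lb_j^m\kappa_k(\wt X_j)$ as $h\to0$. By \eqref{eq.two-sided}, $\abs{T_j(h)}$ is at most $C(a_j^lb_j^mE[\wt X_j^k]+\epsilon_j^2)$, which is summable over $J$. Dominated convergence in \eqref{eq.tested} proves \eqref{eq.mixed-cumulants}.
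\end{proof}

The second lemma characterises the normal distribution by weighted sums of cumulants. No upper bound on the weights is assumed.

\begin{lemma}\label{le.cumulants}
Let $(Y_j)_{j\in I}$ be a countable family of independent, symmetric random variables with $\sum_jE[Y_j^2]<\infty$, and let $w_j\ge1$ for $j\in I$. Assume for each $n\in\N$ that $\sum_jw_jE[Y_j^{4n+2}]<\infty$ and
\begin{align}\label{eq.cumulant-conditions}
\sum_{j\in I}\kappa_{4n}(Y_j)=0,\qquad\sum_{j\in I}w_j\kappa_{4n+2}(Y_j)\le0.
\end{align}
Then each $Y_j$ is Gaussian.
\end{lemma}

\begin{proof}
The series in \eqref{eq.cumulant-conditions} converge absolutely, because $\abs{\kappa_k(\xi)}\le C_kE[\abs\xi^k]$ and $y^{4n}\le y^{4n-2}+y^{4n+2}$. The series $Y:=\sum_jY_j$ converges almost surely. Its partial sums have bounded cumulants, and hence bounded moments, of each order. Thus $Y$ has all moments and $\kappa_k(Y)=\sum_j\kappa_k(Y_j)$.

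Put $\mu_k:=E[Y^k]/k!$ and introduce the formal power series
\begin{gather*}
\alpha(z):=\sum_{n=1}^\infty\mu_{4n}z^{4n},\qquad H(z):=\sum_{n=1}^\infty\mu_{4n+2}z^{4n+2},\\
\beta(z):=\mu_2z^2+H(z),\qquad\Phi(z):=1+\alpha(z)+\beta(z).
\end{gather*}
Note that $\Phi(iz)=1+\alpha(z)-\beta(z)$. The corresponding objects for $Y_j$ are denoted by $\mu_{j,k}$, $\alpha_j$, $H_j$, $\beta_j$ and $\Phi_j$. For a power series $F$, let $[F]_N$ be the sum of its terms of degree at most $N$, and let $F^\sharp$ be the series obtained by replacing each coefficient by its modulus. For even $k\ge4$ we have $(k-2)!\,(k+2)!\le4(k!)^2$, so that the inequality between the arithmetic and geometric mean gives
\begin{align}\label{eq.neighbours}
\mu_kr^k\le\mu_{k-2}r^{k-2}+\mu_{k+2}r^{k+2}\qquad\text{for all }r\ge0.
\end{align}
The same holds for $\mu_{j,k}$.

\emph{Step 1: the radius of convergence $R$ of $\Phi$ is positive.}
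As $\kappa_{4n}(Y)=0$ for all $n$, we have the formal identity
\begin{align}\label{eq.reciprocal}
\Phi(z)\Phi(iz)=1,
\end{align}
that is, $2\alpha+\alpha^2=\beta^2$. Let $N\in4\N$ and $x(r):=2[\alpha]_N(r)$ for $r\ge0$. Since all coefficients are non-negative, \eqref{eq.neighbours} implies
\[
x(r)\le\big([\beta]_N(r)\big)^2\le\big(\mu_2r^2+x(r)\big)^2.
\]
If $\mu_2r^2\le\frac18$, this excludes the value $x(r)=\frac14$. As $x$ is continuous and $x(0)=0$, it follows that $x(r)<\frac14$ and $[\beta]_N(r)<\frac38$ for all such $r$ and all $N$. Hence $R>0$.

We conclude that $\Phi(z)=E[e^{zY}]$ for $\abs z<R$, that this expectation is analytic in the strip $\abs{\operatorname{Re}z}<R$, and that \eqref{eq.reciprocal} holds for $\abs z<R$. In particular, $\Phi$ has no zeros in this disc. By independence, $\Phi_j$ converges in the same disc and is a factor of $\Phi$ there. So $\Phi_j$ has no zeros there either, and the cumulant series of $\log\Phi$ and of each $\log\Phi_j$ converge for $\abs z<R$. For $r\in(0,R)$ we obtain furthermore $\Phi_j(ir)>0$ by continuity, and $\Phi_j(r)\ge1$ and $\prod_j\Phi_j(r)\le\Phi(r)<\infty$ by symmetry.

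\emph{Step 2: summation of the weighted cumulants.}
Define
\begin{align}\label{eq.def-D}
D_j(z):=\sum_{n=1}^\infty\frac{\kappa_{4n+2}(Y_j)}{(4n+2)!}z^{4n+2}
=\frac12\log\frac{1+\alpha_j(z)+\beta_j(z)}{1+\alpha_j(z)-\beta_j(z)}-\mu_{j,2}z^2.
\end{align}
We fix $r\in(0,R)$ and claim that
\begin{align}\label{eq.absolute}
\sum_{j\in I}w_jD_j^\sharp(r)<\infty.
\end{align}
Each term is finite by Step 1. Expanding the logarithm formally gives $D_j=H_j+\Delta_j$, where
\[
\Delta_j:=\sum_{\substack{p\ge0,\ q\ge1\text{ odd}\\p+q\ge2}}\frac{(-1)^{p+q-1}}{p+q}\binom{p+q}{p}\alpha_j^p\beta_j^q.
\]
Let $\delta:=1/256$. By Step 1, the set $I_0:=\{j\in I\colon\Phi_j(r)>1+\delta\}$ is finite. Take $j\notin I_0$ and $N\in4\N+2$. Write $\bar\alpha$, $\bar\beta$ and $\bar H$ for the values of $[\alpha_j]_N$, $[\beta_j]_N$ and $[H_j]_N$ at $r$, and put $v:=\mu_{j,2}r^2$. These four numbers are at most $\delta$. We have $\bar\beta=v+\bar H$, and \eqref{eq.neighbours} gives $\bar\alpha\le\mu_{j,4}r^4+2\bar H$. H\"older's inequality shows, for every $j\in I$, that
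\begin{align}\label{eq.hoelder}
v^3\le\tfrac18r^6E[Y_j^6],\qquad v\mu_{j,4}r^4\le\tfrac1{48}r^6E[Y_j^6].
\end{align}
It follows that
\[
\bar\alpha\bar\beta+\bar\beta^3\le3\delta\bar H+v\mu_{j,4}r^4+4v^3+4\delta^2\bar H\le4\delta\bar H+r^6E[Y_j^6].
\]
The coefficient of $\alpha_j^p\beta_j^q$ in $\Delta_j$ is at most $2^{p+q}$ in modulus. Summing the geometric series for $q=1$ and for $q\ge3$ separately, we obtain
\begin{align}\label{eq.Delta}
[\Delta_j^\sharp]_N(r)\le32\big(\bar\alpha\bar\beta+\bar\beta^3\big)\le\tfrac12[H_j]_N(r)+32r^6E[Y_j^6].
\end{align}
On the other hand, $\sum_jw_j[D_j]_N(r)\le0$ by \eqref{eq.cumulant-conditions}. Together with \eqref{eq.Delta} this yields
\[
\frac12\sum_{j\notin I_0}w_j[H_j]_N(r)\le32r^6\sum_{j\in I}w_jE[Y_j^6]+\sum_{j\in I_0}w_jD_j^\sharp(r).
\]
The right side is finite and does not depend on $N$. Letting $N\to\infty$ and using \eqref{eq.Delta} once more proves \eqref{eq.absolute}. We may now interchange the sums over $j$ and $n$, and \eqref{eq.cumulant-conditions} gives
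\begin{align}\label{eq.summed}
\sum_{j\in I}w_jD_j(r)\le0,\qquad\sum_{j\in I}D_j(r)=\log\Phi(r)-\mu_2r^2.
\end{align}

\emph{Step 3: a growth estimate.}
We show for all $j\in I$ and $r\in(0,R)$ that
\begin{align}\label{eq.lower-D}
D_j(r)+r^6E[Y_j^6]\ge0.
\end{align}
With $v=\mu_{j,2}r^2$ as before, we have
\[
0<1+\alpha_j(r)-\beta_j(r)=E[\cos(rY_j)]\le1-v+\mu_{j,4}r^4.
\]
Since $\frac12\log\frac{1+x}{1-x}\ge x$ for $x\in[0,1)$, we deduce from \eqref{eq.def-D} that
\[
D_j(r)\ge\frac{\beta_j(r)}{1+\alpha_j(r)}-v\ge\frac{v+H_j(r)}{1+\mu_{j,4}r^4+H_j(r)}-v.
\]
If $v\le1$, the last fraction is at least $v/(1+\mu_{j,4}r^4)$, and so $D_j(r)\ge-v\mu_{j,4}r^4$. If $v>1$, then $D_j(r)\ge-v\ge-v^3$. In both cases \eqref{eq.hoelder} implies \eqref{eq.lower-D}. As $w_j\ge1$, it follows from \eqref{eq.summed} and \eqref{eq.lower-D} that
\begin{align}\label{eq.growth}
\log\Phi(r)-\mu_2r^2\le\sum_{j\in I}w_j\big(D_j(r)+r^6E[Y_j^6]\big)\le r^6\sum_{j\in I}w_jE[Y_j^6]
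\end{align}
for all $r\in(0,R)$.

\emph{Step 4: conclusion.}
Suppose that $R<\infty$. By \eqref{eq.growth} the function $\Phi$ is bounded on $(0,R)$, and so \eqref{eq.reciprocal} implies $E[e^{iRY}]\neq0$. The point $iR$ lies in the strip in which $E[e^{zY}]$ is analytic. Thus $z\mapsto1/E[e^{izY}]$ continues $\Phi$ analytically to a neighbourhood of $R$, contradicting Pringsheim's theorem. Hence $R=\infty$, and $K:=\log\Phi$ is entire. By \eqref{eq.growth} we have $\operatorname{Re}K(z)\le K(\abs z)=O(\abs z^6)$ as $\abs z\to\infty$, so that $K$ is a polynomial by the Borel--Carath\'eodory inequality. The theorems of Marcinkiewicz and Cram\'er show that $Y$ and all $Y_j$ are Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Clearly (a) implies (b). Assume (b), and define for $j\in J$
\[
Y_j:=\abs{a_jb_j}^{1/2}\wt X_j,\qquad w_j:=\frac{a_j^2+b_j^2}{2\abs{a_jb_j}}\ge1.
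\]
Since $y^2\le(y^2\wedge1)+y^4$, it follows from \eqref{eq.three-series} and from \eqref{eq.mixed-moments} with $l=m=2$ that $\sum_{j\in J}E[Y_j^2]<\infty$. Similarly, $\abs{xy}^n\le(\abs{xy}\wedge1)+(xy)^{2n}$ is $\nu$-integrable for each $n\in\N$. Put $w_0:=1$, and let $Y_0$ be a symmetric, infinitely divisible random variable, independent of $(Y_j)_{j\in J}$, with
\[
\log\phi_{Y_0}(u)=2\int_{\R^2}\big(\cos(u\abs{xy}^{1/2})-1\big)\,\nu(\dd x,\dd y).
\]
It has all moments, and $\kappa_{2n}(Y_0)=2\int\abs{xy}^n\,\dd\nu$.

We check the hypotheses of Lemma \ref{le.cumulants} for $I:=J\cup\{0\}$. The first condition in \eqref{eq.cumulant-conditions} is \eqref{eq.mixed-cumulants} with $l=m=2n$. Next, note that
\[
w_j\abs{a_jb_j}^{2n+1}=\tfrac12\big(a_j^{2n+2}b_j^{2n}+a_j^{2n}b_j^{2n+2}\big).
\]
Averaging the cases $(l,m)=(2n+2,2n)$ and $(l,m)=(2n,2n+2)$ of Lemma \ref{le.moments} therefore gives $\sum_jw_jE[Y_j^{4n+2}]<\infty$ and
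\[
\sum_{j\in J}w_j\kappa_{4n+2}(Y_j)=-\int_{\R^2}(x^2+y^2)(xy)^{2n}\,\nu(\dd x,\dd y)\le-\kappa_{4n+2}(Y_0).
\]
Lemma \ref{le.cumulants} shows that all $Y_j$ are Gaussian. For $j\in J$, Cram\'er's theorem implies that $X_j$ is Gaussian. From $\kappa_4(Y_0)=0$ we see that $\nu$ vanishes on $\{xy\neq0\}$.

Whenever these two properties hold, the series $q:=Q_{12}+\sum_{j\in J}a_jb_j\Var(X_j)$ converges absolutely by \eqref{eq.three-series}. Multiplying the characteristic functions of $U$ and of the vectors $(a_j,b_j)X_j$ then gives
\[
\phi(s,t)=\phi(s,0)\phi(0,t)e^{-qst}\qquad\text{for all }s,t\in\R.
\]
Thus (b) forces $q=0$, which establishes (c), and (c) implies (a).
\end{proof}

\begin{remark}
Some of the tools above have a long history. Smoothing the functional equation by integration, and the study of weighted sums of logarithms of characteristic functions ($\alpha$-decompositions), belong to the school of Linnik; see \cite{KLR,LinnikOstrovskii}. The logarithmic series is the usual source of signed L\'evy measures; see Lindner, Pan and Sato \cite{LPS}. Equation \eqref{eq.reciprocal} describes the self-reciprocal solutions of van Dantzig's problem, studied by Lukacs in \cite{Lukacs68}. It has non-Gaussian solutions, such as $\Phi(z)=\cosh z/\cos z$, so that the second condition in \eqref{eq.cumulant-conditions} cannot be omitted.
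\end{remark}

Theorem \ref{th.main} has a consequence for finite forms. The dependence caused by one non-Gaussian variable cannot be removed in the limit by adding more and more summands, however their laws and coefficients are chosen.

\begin{proposition}\label{pr.limit}
Let $ab\neq0$. For each $n\in\N$ let $X,X_{n,1},\dots,X_{n,k_n}$ be independent random variables and $v_{n,1},\dots,v_{n,k_n}\in\R^2$. If $(a,b)X+\sum_jv_{n,j}X_{n,j}$ converges in distribution to a random vector with independent coordinates, then $X$ is Gaussian.
\end{proposition}

\begin{proof}
Put $V_{n,j}:=v_{n,j}\wt X_{n,j}$, and $V_{n,j}:=0$ for $j>k_n$. The vectors $(a,b)\wt X+\sum_jV_{n,j}$ also converge to a limit with independent coordinates. In particular the sums $\sum_jV_{n,j}$ are tight, and by symmetry so is the family of all their subsums. On a fixed ball around the origin we thus have $\prod_j\phi_{V_{n,j}}\ge\frac12$, and hence $\sum_j(1-\phi_{V_{n,j}})\le\log2$. Integration over this ball gives $\sum_jE[\abs{V_{n,j}}^2\wedge1]\le C$ for a constant $C$. After reordering each row we can assume $E[\abs{V_{n,j}}^2\wedge1]\le C/j$.

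Along a subsequence, $V_{n,j}$ converges in distribution for each $j$ to a symmetric vector $V_j$, which is again supported by a line through the origin. Choose the $V_j$ independent. Since $\sum_jE[\abs{V_j}^2\wedge1]\le C$, the series $\sum_jV_j$ converges almost surely. If $j_n\to\infty$ slowly enough, then $\sum_{j\le j_n}V_{n,j}$ converges in distribution to $\sum_jV_j$. The remaining vectors $(V_{n,j})_{j>j_n}$ form a null array with tight row sums. Along a further subsequence these sums converge to a limit $U$, which is infinitely divisible by Khintchine's theorem \cite[Theorem 9.3]{Sato}. Consequently, the independent sum $U+(a,b)\wt X+\sum_jV_j$ has independent coordinates. Theorem \ref{th.main} and Cram\'er's theorem show that $X$ is Gaussian.
\end{proof}

\section{Independently scattered random measures}\label{se.measures}

The random measures in \cite{GR} and in the work \cite{RR} by Rajput and Rosinski are infinitely divisible. Here we drop this assumption. Let $\Borel_b(\R^d)$ denote the bounded Borel subsets of $\R^d$.

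\begin{definition}
A map $M\colon\Borel_b(\R^d)\to L^0(\Omega,P)$ is an \emph{independently scattered random measure} if, for disjoint sets $A_1,A_2,\dots$ with bounded union $A$, the random variables $M(A_k)$ are independent and $M(A)=\sum_kM(A_k)$ almost surely.
\end{definition}

Let $S$ be the set of points $x$ for which $M(\{x\})$ is not almost surely zero. By $\sigma$-additivity, a bounded set contains only finitely many points with $\norm{M(\{x\})}_0>\epsilon$. Thus $S$ is countable, and we enumerate it as $x_1,x_2,\dots$.

The random measure $M_0(A):=M(A\setminus S)$ is infinitely divisible, a fact which goes back to Pr\'ekopa \cite{Prekopa}. Indeed, the variables $M_0(A\cap D)$, where $D$ runs through the dyadic cubes of generation $n$, form a null array. Otherwise there would be sets $B_n\subseteq A$ shrinking to a point $x$ with $\norm{M_0(B_n)}_0>\epsilon$. As $M_0(\{x\})=0$, this inequality survives the removal of a small ball around $x$ from each $B_n$. A subsequence of the resulting sets is disjoint, which contradicts $\sigma$-additivity.

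Let $(\gamma,\Sigma,\nu_0)$ be the characteristics of $M_0$ in the sense of \cite{GR,RR}, so that $M_0(A)$ has Gaussian variance $\Sigma(A)$ and L\'evy measure $\nu_0(A\times\cdot)$. We call a measurable function $f\colon\R^d\to\R$ \emph{$M$-integrable} if it is $M_0$-integrable in the sense of \cite{RR} and the series in
\begin{align}\label{eq.integral}
\int f\,\dd M:=\int f\,\dd M_0+\sum_jf(x_j)M(\{x_j\})
\end{align}
converges almost surely.

\begin{theorem}\label{th.measures}
Let $M$ be an independently scattered random measure, and let $f$ and $g$ be $M$-integrable. Then $\int f\,\dd M$ and $\int g\,\dd M$ are independent if and only if $M(A)$ is Gaussian for each bounded Borel set $A\subseteq\{fg\neq0\}$ and
\[
\int fg\,\dd\Sigma+\sum_{j\colon f(x_j)g(x_j)\neq0}f(x_j)g(x_j)\Var\big(M(\{x_j\})\big)=0.
\]
\end{theorem}

\begin{proof}
The vector $U:=(\int f\,\dd M_0,\int g\,\dd M_0)$ and the variables $X_j:=M(\{x_j\})$ are independent. The formula for the characteristic function of $\int(sf+tg)\,\dd M_0$ in \cite[Proposition 2.6]{RR} shows that $U$ is infinitely divisible with $Q_{12}=\int fg\,\dd\Sigma$. Its L\'evy measure is the image of $\nu_0$ under $(x,y)\mapsto(f(x)y,g(x)y)$, restricted to $\R^2\setminus\{0\}$. This measure is carried by the axes if and only if $M_0(A)$ is Gaussian for all bounded Borel sets $A\subseteq\{fg\neq0\}$. Moreover, $M$ is Gaussian on all these sets if and only if the same holds for $M_0$ and each $X_j$ with $f(x_j)g(x_j)\neq0$ is Gaussian. In view of \eqref{eq.integral}, the claim follows from Theorem \ref{th.main}.
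\end{proof}

\begin{example}
Let $e_1,e_2,\dots$ be non-zero elements of $L^2((0,1),\leb)$, and let $X_1,X_2,\dots$ be independent random variables such that $Zf:=\sum_k\langle f,e_k\rangle X_k$ converges for each $f$ in this space. Suppose that $Z\mathbf 1_A$ and $Z\mathbf 1_B$ are independent whenever $A$ and $B$ are disjoint. For each $k$, one of the sets $\{e_k>0\}$ and $\{e_k<0\}$ can be split into two sets $A$ and $B$ of positive measure. Theorem \ref{th.main} then shows that $X_k$ is Gaussian. Hence the obstruction found in the last example of \cite{GR} requires neither infinite divisibility, nor moments, nor orthogonality of the functions $e_k$.
\end{example}

\section{Independent components}\label{se.components}

Comon \cite{Comon} deduced from the Darmois--Skitovich theorem that finitely many independent non-Gaussian sources are determined, up to order and scale, by an invertible linear mixture. A setting in Hilbert spaces is considered by Gutch and Theis in \cite{GutchTheis}. We treat countably many sources, any number of which may be Gaussian, and we impose no integrability on the sources and no boundedness on the mixing.

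For a family $X=(X_j)$ of random variables, let $\HH(X)$ be the closure in $L^0(\Omega,P)$ of the linear span of the constants and the $X_j$.

\begin{theorem}\label{th.components}
Let each of $X=(X_j)$ and $X'=(X'_i)$ be a countable family of independent, non-constant random variables, and assume $\HH(X)=\HH(X')$. Then there is a bijection $\pi$ from the indices of the non-Gaussian members of $X$ to those of $X'$ such that $X'_{\pi(k)}=\alpha_kX_k+\beta_k$ almost surely, for some $\alpha_k\neq0$ and $\beta_k\in\R$.
\end{theorem}

For the proof we expand the elements of $\HH(X)$ into series by a standard symmetrisation argument.

\begin{lemma}\label{le.expansion}
For $X$ as in Theorem \ref{th.components} there are continuous linear functionals $c_j$ on $\HH(X)$ with $c_j(1)=0$ and $c_j(X_k)=\delta_{jk}$, such that $\wt\xi=\sum_jc_j(\xi)\wt X_j$ almost surely for each $\xi\in\HH(X)$.
\end{lemma}

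\begin{proof}
The functionals are well defined on the linear span. For $\xi$ in the span and a finite index set $F$, L\'evy's inequality for symmetric summands gives
\begin{align}\label{eq.Levy-inequality}
\Big\lVert\sum_{j\in F}c_j(\xi)\wt X_j\Big\rVert_0\le2\norm{\wt\xi}_0\le4\norm\xi_0.
\end{align}
Taking $F=\{j\}$ shows that $c_j$ is continuous. So it extends to $\HH(X)$, and \eqref{eq.Levy-inequality} remains true there. The partial sums of the series are therefore equicontinuous in $\xi$, and they converge to $\wt\xi$ on a dense set. Hence they converge in probability for each $\xi\in\HH(X)$, and by independence also almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.components}]
Let $c_j$ and $c'_i$ be the functionals of $X$ and $X'$, and fix $k$ such that $X_k$ is not Gaussian. By Cram\'er's theorem, $\wt X_k$ is not Gaussian either. Since $c_k\neq0$, there is an index $i$ with $\alpha:=c_k(X'_i)\neq0$. For $i'\neq i$ the variables $\wt X'_i$ and $\wt X'_{i'}$ are independent, so that Lemma \ref{le.expansion} and Theorem \ref{th.main} imply $c_k(X'_{i'})=0$. By continuity we obtain
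\begin{align}\label{eq.functionals}
c_k=\alpha c'_i.
\end{align}
The variable $\xi:=X'_i-\alpha X_k$ satisfies $c_k(\xi)=0$, and thus also $c'_i(\xi)=0$. By Lemma \ref{le.expansion}, $\wt\xi$ is independent of $\wt X_k$, and it is also independent of $\wt X'_i$. This gives
\[
\phi_{\wt X'_i}=\phi_{\alpha\wt X_k}\,\phi_{\wt\xi}\qquad\text{and}\qquad\phi_{\alpha\wt X_k}=\phi_{\wt X'_i}\,\phi_{\wt\xi}.
\]
Consequently, $\phi_{\wt\xi}=1$ near the origin, and $\xi$ is constant. We set $\pi(k):=i$. The map $\pi$ is injective by independence, and exchanging the roles of $X$ and $X'$ shows that it is onto.
\end{proof}

A \emph{linear process} is a sequence $Y_t=\sum_{k\in\Z}a_kX_{t-k}$, $t\in\Z$, where the $X_k$ are independent and identically distributed and the series converges almost surely. We call the representation \emph{invertible} if each $X_k$ belongs to $\HH(Y)$. For square-integrable $X_k$ this holds if the spectral density of $Y$ is positive almost everywhere.

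\begin{proposition}\label{pr.linear}
Let $Y_t=\sum_ka_kX_{t-k}$ and $Y'_t=\sum_ka'_kX'_{t-k}$ be invertible representations of linear processes with the same distribution, and assume that $X_0$ is not Gaussian. Then there exist $m\in\Z$, $\alpha\neq0$ and $\beta\in\R$ such that $a_k=\alpha a'_{k-m}$ for all $k$, and $X'_0$ has the distribution of $\alpha X_0+\beta$.
\end{proposition}

\begin{proof}
As $X'$ is a measurable function of $Y'$, we can assume that $Y'=Y$. Then $\HH(X)=\HH(Y)=\HH(X')$, and in particular $X'_0$ is not constant. Theorem \ref{th.components} gives $X'_m=\alpha X_0+\beta$ for some $m$. Evaluating the identity $c_0=\alpha c'_m$ from \eqref{eq.functionals} at $Y_k$ yields $a_k=\alpha a'_{k-m}$.
\end{proof}

\begin{remark}
Proposition \ref{pr.linear} is due to Cheng \cite{Cheng92} if the variances are finite and the spectral density is positive almost everywhere. Gouri\'eroux and Zakoian \cite{GZ} prove uniqueness for noise in the domain of attraction of a non-Gaussian stable law. In Proposition \ref{pr.linear} the tails are arbitrary. The choice $Y'_t=Y_{-t}$ shows that an invertible, non-Gaussian linear process can only be reversible in time if $a_k=\alpha a_{m-k}$ for all $k$, with some $m\in\Z$ and $\alpha\in\{-1,1\}$. For finite variance, this condition is found in Cheng \cite{Cheng99}.
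\end{remark}

\section{Linear forms of random vectors}\label{se.vectors}

If the $X_j$ take values in $\R^n$, or in a separable Banach space, and the coefficients are real numbers, then Theorem \ref{th.main} can be applied to each linear functional. Thus, independence of the two forms again implies that $X_j$ is Gaussian for $j\in J$. We now turn to matrix coefficients, as in \cite{GhuryeOlkin,Ibragimov2,Zinger}, and show that invertibility of the matrices alone is not sufficient.

\begin{theorem}\label{th.vectors}
For each $n\ge2$ there exist independent, centred random vectors $X_1,X_2,\dots$ in $\R^n$ and invertible $n\times n$ matrices $A_j$ and $B_j$ such that:
\begin{enumerate}
\item[{\rm (a)}] the series $\sum_jA_jX_j$ and $\sum_jB_jX_j$ converge almost surely and in mean square, and their sums are independent;
\item[{\rm (b)}] each $X_j$ has a non-singular covariance matrix and a finite exponential moment;
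\item[{\rm (c)}] none of the $X_j$ is Gaussian.
\end{enumerate}
\end{theorem}

The construction moves exponential variables step by step towards the two coordinate subspaces of $\R^2\times\R^2$, and two lemmas describe a single step. The first one restates the classical independence of the minimum and the difference of two independent exponential variables; see Ferguson \cite{Ferguson}. Below, $\zeta$, with or without an index, denotes a standard exponential random variable.

\begin{lemma}\label{le.exponential}
For $\theta\in(0,1)$ let $\xi_\theta$ be a random vector whose law is the mixture of the laws of $(\zeta,0)$ and $(0,\zeta)$ with weights $1-\theta$ and $\theta$. If $\zeta_0$ is independent of $\xi_\theta$, then $(\theta,1-\theta)\zeta_0+\xi_\theta$ has independent, standard exponential coordinates.
\end{lemma}

\begin{proof}
The characteristic function of $\xi_\theta$ is
\[
\frac{1-\theta}{1-is}+\frac{\theta}{1-it}=\frac{1-i\theta s-i(1-\theta)t}{(1-is)(1-it)},
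\]
and that of $(\theta,1-\theta)\zeta_0$ is the reciprocal of the numerator on the right.
\end{proof}

For $w=(w',w'')\in\R^2\times\R^2$ we write $\ell(w):=\abs{w'}+\abs{w''}$ and $p(w):=(\abs{w'}\abs{w''})^{1/2}$.

\begin{lemma}\label{le.splitting}
Let $p(w)>0$ and $\eta>0$. Then there exist $\theta\in(0,1)$ and $u,v\in\R^2\times\R^2$ with $w=\theta u+(1-\theta)v$, such that $u',v'$ are linearly independent, $u'',v''$ are linearly independent, and
\[
\ell(u)+\ell(v)\le\ell(w)+2p(w)+\eta,\qquad p(u)+p(v)\le\eta.
\]
In particular, $p(u)>0$ and $p(v)>0$.
\end{lemma}

\begin{proof}
Choose unit vectors $e'\perp w'$ and $e''\perp w''$. For $\delta>0$ put
\begin{gather*}
\theta:=\frac{\abs{w'}^{1/2}}{\abs{w'}^{1/2}+\abs{w''}^{1/2}},\\
u:=\frac1\theta\big(w'+\delta e',\,\delta e''\big),\qquad v:=\frac1{1-\theta}\big(-\delta e',\,w''-\delta e''\big).
\end{gather*}
The identity for $w$ and the linear independence hold for every $\delta>0$. As $\delta\to0$, we have $p(u)+p(v)\to0$ and
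\[
\ell(u)+\ell(v)\to\frac{\abs{w'}}{\theta}+\frac{\abs{w''}}{1-\theta}=\ell(w)+2p(w).
\]
It remains to take $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.vectors}]
We first consider $n=2$. We construct lists $\WW_k$ of $2^{k+1}$ vectors $w\in\R^2\times\R^2$ with $p(w)>0$, together with finite sums $Z_k$ of independent terms of the form $(AX,BX)$, such that
\begin{align}\label{eq.generation}
Z_k\overset{\mathscr D}{=}\sum_{w\in\WW_k}(\zeta_w-1)w,
\end{align}
where the $\zeta_w$ are independent. Let $\WW_0$ consist of $(e_1,e_1)$ and $(e_2,e_2)$, where $e_1,e_2$ is the standard basis. Let $X_1$ have independent coordinates distributed as $\zeta-1$, and let $A_1$ and $B_1$ be the identity matrix. Then $Z_0:=(X_1,X_1)$ satisfies \eqref{eq.generation}.

Given $\WW_k$ and $Z_k$, apply Lemma \ref{le.splitting} with $\eta=4^{-k-1}$ to each $w\in\WW_k$, which gives $\theta_w$, $u_w$ and $v_w$. Let $A_w$ be the matrix with columns $u'_w,v'_w$, and $B_w$ the matrix with columns $u''_w,v''_w$. Both are invertible. Let $X_w=(X_{w,1},X_{w,2})$ be distributed as $\xi_{\theta_w}-E[\xi_{\theta_w}]$, independently of all other random vectors chosen. We let $\WW_{k+1}$ be the list of all $u_w$ and $v_w$, and define
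\[
Z_{k+1}:=Z_k+\sum_{w\in\WW_k}(A_wX_w,B_wX_w)=Z_k+\sum_{w\in\WW_k}\big(X_{w,1}u_w+X_{w,2}v_w\big).
\]
Centre the vector in Lemma \ref{le.exponential} and apply the map $(x,y)\mapsto xu_w+yv_w$. This shows that the independent sum $(\zeta_w-1)w+X_{w,1}u_w+X_{w,2}v_w$ has the law of $(\zeta_1-1)u_w+(\zeta_2-1)v_w$ for independent $\zeta_1,\zeta_2$. Hence \eqref{eq.generation} holds for $k+1$.

Put $\ell_k:=\sum_{w\in\WW_k}\ell(w)$ and $p_k:=\sum_{w\in\WW_k}p(w)$. Lemma \ref{le.splitting} yields
\[
p_{k+1}\le2^{-k-1},\qquad\ell_{k+1}\le\ell_k+2p_k+2^{-k-1},
\]
so that $(\ell_k)$ is bounded. By \eqref{eq.generation} we have $E[\abs{Z_k}^2]\le\ell_k^2$. Enumerate the triples $(X_w,A_w,B_w)$, one generation after the other, as $(X_j,A_j,B_j)$ for $j\ge2$. The vectors $(A_jX_j,B_jX_j)$ are independent and centred, and their second moments are summable. Thus, their series converges almost surely and in mean square, and its sum $Z$ is the limit of $(Z_k)$.

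On the right side of \eqref{eq.generation}, replace the shorter of the two halves $w',w''$ of each $w$ by zero. The two halves of the resulting random vector depend on disjoint sets of the $\zeta_w$, and so they are independent. In the norm of $L^2$, the replacement changes the sum by at most
\[
\sum_{w\in\WW_k}\big(\abs{w'}\wedge\abs{w''}\big)\le p_k,
\]
which tends to zero. Consequently, the law of $Z$ is a weak limit of product measures on $\R^2\times\R^2$, which proves (a). Properties (b) and (c) are clear from the laws of the $X_j$.

For $n>2$, append to $X_j$ an independent, centred Gaussian vector in $\R^{n-2}$ with covariance $2^{-\lceil j/2\rceil}\,\mathrm{Id}$. Append the diagonal block $\mathrm{Id}$ to $A_j$ and the block $(-1)^j\,\mathrm{Id}$ to $B_j$. The two additional series converge, are jointly Gaussian and uncorrelated, and are independent of $Z$. Hence (a), (b) and (c) continue to hold.
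\end{proof}

\end{document}
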